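\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Tautness in large characteristic without plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sch\"uller proved that a dual graph which determines a normal surface singularity over $\C$ also does so in almost
every positive characteristic. We give a short proof, which uses neither plumbing schemes nor a cohomological
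criterion for tautness. We also obtain the converse, which Sch\"uller conjectured.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $S$ be a normal surface singularity over an algebraically closed field. The exceptional curves on its minimal good
desingularization, with their genera and intersection numbers, form its dual graph. If this graph determines $S$ up to
isomorphism, then $S$ is called \emph{taut}.

The taut singularities over $\C$ were listed by Laufer \cite{LauTaut}, and the list was recently rederived by Park and
Shin \cite{PS}. It changes in small characteristic, as Artin's tables of rational double points show \cite{ArtRDP}.
In positive characteristic tautness has been settled for chains of rational curves \cite{LN}, for $F$-regular
singularities \cite{Tan}, and for rational singularities with reduced fundamental cycle \cite{Wahl}. The general
comparison is due to Sch\"uller \cite[Theorem 3.18]{Sch}:

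\begin{mainthm}
Let $\Gamma$ be the dual graph of a taut normal surface singularity over $\C$. Outside a finite set of primes $p$,
depending only on $\Gamma$, every normal surface singularity with dual graph $\Gamma$ over an algebraically closed field
of characteristic $p$ is taut.
\end{mainthm}

The only earlier proof we know of is Sch\"uller's. It constructs a plumbing scheme $P$, expresses $h^1(P,\Theta_P)$ as
the corank of an integer matrix by computations with vector fields, and uses deformation theory to show that
$h^1(P,\Theta_P)=0$ implies tautness. Laufer's analytic criterion \cite[Theorem 3.9]{LauDef} supplies the vanishing over
$\C$. Artin's algebraization and contraction theorems enter along the way.

We use none of this. All desingularizations with graph $\Gamma$ embed, with fixed Hilbert polynomials, in the blow-up of
one formal affine space (Section 1), and each is determined by one thickened curve (Section 2). Counterexamples in
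infinitely many characteristics therefore have a limit over $\C$. There the two thickened curves are isomorphic, and a
single isomorphism of curves can be specialized (Section 3). In contrast to Sch\"uller's proof, this gives no procedure
for computing the excluded primes. Section 4, which the theorem does not need, proves the converse.

\subsection*{Sources}
Section 1 rests on the usual vanishing argument for anti-ample cycles, as in \cite[\S12]{Lip69}. That a thickened curve
determines the singularity goes back to Grauert \cite{Gra} and Laufer \cite[Theorem 6.9]{LauBook}, and is proved in all
characteristics in \cite[\S2]{Sch}. We reprove it in a short form. Sch\"uller also descends an isomorphism of thickened
curves from a large field, in \cite[Proposition 3.15]{Sch}. Limits over products of fields are a classical device from
model theory. The closest precedent for our use of them is Schoutens' cataproduct of local rings \cite{Scho}.

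\section{One ambient space for all desingularizations with a given graph}

Throughout, $k$ is an algebraically closed field, and isomorphisms are over the ground field. A \emph{normal surface
singularity} is $S=\Spec R$, where $R$ is a complete normal noetherian local $k$-algebra of dimension two with residue
field $k$. A desingularization is \emph{good} if its exceptional curves are smooth and cross transversally, no three
through one point.

We use the following basic facts (see \cite{Lip69,Lip78}). There is a unique minimal good desingularization $X\to S$.
Its exceptional locus is connected and has negative definite intersection matrix. A good desingularization fails to be
minimal exactly when it contains a rational $(-1)$-curve meeting the other exceptional curves in at most two points,
no two on the same curve. So minimality can be read off from the graph.

Fix a dual graph $\Gamma$, with genera $g_1,\dots,g_r$ and intersection matrix $(m_{ij})$. A
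\emph{$\Gamma$-singularity} is one whose minimal good desingularization $X$ has exceptional curves $E_1,\dots,E_r$ of
genus $g_i$ with $E_i\cdot E_j=m_{ij}$. We assume $r\ge1$, since otherwise $R\cong k[[u,v]]$. All constants chosen in
this section depend on $\Gamma$ alone.

Put $d=|\det(m_{ij})|$, and let $D$ be the integral cycle with $D\cdot E_i=-d$ for all $i$. If $D_-$ is its negative
part, then $-D_-^2\le D\cdot D_-\le0$, so $D_-=0$. Now $D\cdot E_i<0$ shows that all coefficients of $D$ are positive.
Choose an integer $c$ with
\[
c>2g_i-2+C\cdot E_i\qquad\text{for all $i$ and all cycles } 0\le C\le D.
\]

\begin{lem}\label{vanish}
Let $F$ be a vector bundle on the scheme $nD$, where $n\ge1$.
\begin{enumerate}
\item If each $F|_{E_i}$ is a successive extension of line bundles of degree at least $c$, then $H^1(F)=0$.
\item If $F$ is a line bundle of degree at least $c+2$ on each $E_i$, then $F$ is very ample.
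\end{enumerate}
\end{lem}

\begin{proof}
(1) Build up $nD$ one curve at a time, passing through $D,2D,\dots$. This filters $F$ with quotients
\begin{equation}\label{filt}
F|_{E_i}\otimes\OO_{E_i}(-jD-C),\qquad j\ge0,\quad 0\le C\le D.
\end{equation}
These are successive extensions of line bundles of degree at least $c-C\cdot E_i>2g_i-2$, so they have no $H^1$.

(2) At a closed point $q$ of $nD$ choose parameters $u,v$ of $X$ such that the exceptional locus lies in $uv=0$. Then
$u+v$ defines an effective Cartier divisor $Q$ on $nD$, supported at $q$ and of degree at most one on each $E_i$.
Define $Q'$ in the same way for a point $q'$, possibly equal to $q$. By (1) we have $H^1(F(-Q-Q'))=0$. The inclusion
$F(-Q-Q')\subset\fm_q\fm_{q'}F$ has a cokernel with finite support, so $H^1(\fm_q\fm_{q'}F)=0$. Hence the sections of
$F$ separate points and tangent vectors.
\end{proof}

Choose a positive multiple $e$ of $d$ such that
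\begin{equation}\label{choice}
e\ge c+2,\qquad e+m_{ii}\ge c,\qquad e+2-2g_i\ge c\qquad\text{for all } i.
\end{equation}
Put
\[
A=\tfrac ed D=\textstyle\sum a_iE_i,\qquad L=\OO_X(-A),\qquad X_n=nA .
\]
Thus $A$ is the only exceptional cycle with $A\cdot E_i=-e$ for all $i$. By \eqref{filt} and Riemann--Roch on the
$E_i$, the polynomials
\[
h(m)=\chi(X_1,L^m),\qquad h_n(m)=\chi(X_n,L^m)=\sum_{j=0}^{n-1}h(m+j)
\]
depend only on $\Gamma$. Let $N=h(1)-1$.

We can now describe the ambient space. Let $B\subset\mathbb{A}^{N+1}_\Z\times\PP^N_\Z$ be the blow-up of
$\Spec\Z[x_0,\dots,x_N]$ in the ideal $\fn=(x_0,\dots,x_N)$. It is smooth over $\Z$, and $\fn\OO_B\cong\OO_B(1)$. The
subscheme $B_n$ defined by $\fn^n$ is projective over $\Z$, and $B_1=\PP^N_\Z$. Write $\widehat B_k$ for the base change
of $B$ to $k[[x]]=k[[x_0,\dots,x_N]]$. Since $\widehat B_k$ is proper over this local ring, all its closed points lie on
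$B_{1,k}$.

\begin{prop}\label{embed}
The minimal good desingularization $X$ of any $\Gamma$-singularity over $k$ has a closed embedding in $\widehat B_k$
such that $\OO(1)|_X\cong L$ and $X\cap B_{n,k}=X_n$ for all $n$.
\end{prop}

\begin{proof}
By Lemma \ref{vanish}, $L|_{X_1}$ is very ample and its space of sections has dimension $N+1$. The lemma also gives
$H^1(X_1,L^{n+1})=0$, so every section of $L$ on $X_n$ lifts to $X_{n+1}$. By the theorem on formal functions, a basis
of $H^0(X_1,L)$ lifts to elements $f_0,\dots,f_N\in H^0(X,L)\subset R$.

By Nakayama's lemma the $f_i$ generate the ideal $L$ on $X$. In particular their only common zero on $S$ is the closed
point, so $x_i\mapsto f_i$ makes $R$ finite over $k[[x]]$. We obtain a proper morphism $\pi\colon X\to\widehat B_k$ with
$\fn\OO_X=L\cong\pi^*\OO(1)$. Over $B_{1,k}$ it is the embedding $X_1\to\PP^N_k$ given by $L$. So its fibres over closed
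points are finite, and $\pi$ is finite. By Nakayama's lemma again, it is a closed embedding.
\end{proof}

\section{Recovering a singularity from one thickened curve}

The aim of this section is to reduce the comparison of two $\Gamma$-singularities to a comparison of projective curves.
An \emph{isomorphism of pairs} $(X_n,X_1)\to(X_n',X_1')$ is an isomorphism $X_n\to X_n'$ that carries the subscheme
$X_1$ onto $X_1'$.

\begin{prop}\label{determ}
Two $\Gamma$-singularities $S,S'$ over $k$ are isomorphic if and only if the pairs $(X_2,X_1)$ and $(X_2',X_1')$ are.
\end{prop}

\begin{proof}
An isomorphism $S\to S'$ lifts to the minimal good desingularizations. It carries $A$ to $A'$, because these cycles are
characterized by their intersection numbers.

Conversely, we show that an isomorphism of pairs $\varphi\colon X_n\to X_n'$ with $n\ge2$ extends to an isomorphism
$X_{n+1}\to X_{n+1}'$. This suffices, because the theorem on formal functions then gives
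\[
R=\varprojlim H^0(X_n,\OO)\cong\varprojlim H^0(X'_n,\OO)=R'.
\]
Let $I$ and $I'$ be the ideals of $X_1$ and $X_1'$.

\emph{Local extensions.} Embed $X'$ in $\widehat B_k$ by Proposition \ref{embed}. At a closed point $q$, the regular
scheme $X'$ is cut out by part of a regular system of parameters. Replace these equations by functions on $B_k$ that
agree with them modulo $\fn^{n+1}$. Near $q$ they define a smooth $k$-surface $V$ with $V\cap B_{n+1,k}=X'_{n+1}$. By
smoothness, $\varphi$ extends locally to a morphism $X_{n+1}\to V$.

Under any such extension, the ideal $\fn\OO_V$ pulls back to an ideal that agrees with $I$ modulo $I^2$, and hence
equals $I$. So the extension factors through $X'_{n+1}$. For $0\le j\le n$ it induces surjections
$I'^j/I'^{j+1}\to I^j/I^{j+1}$ of line bundles on $X_1'\cong X_1$. These are bijective, so the extension is an
isomorphism.

\emph{Gluing.} Two local extensions differ by a derivation with values in $I^n/I^{n+1}$, and $\varphi$ identifies this
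line bundle with $L'^n|_{X_1'}$. The local extensions thus form a torsor under $T\otimes L'^n$, where $T$ is the dual of
$\Omega_{X'_{n+1}/k}|_{X_1'}$. Locally $T$ is the restriction of the tangent bundle of $V$, so it is a vector bundle of
rank two. On $E_i'$ it is an extension of the normal bundle, of degree $m_{ii}$, by the tangent bundle, of degree
$2-2g_i$. By \eqref{choice} and Lemma \ref{vanish} we have $H^1(X_1',T\otimes L'^n)=0$. So the torsor has a global
section.
\end{proof}

\section{Passing to characteristic zero}

We shall form limits of the subschemes $X_n\subset B_{n,k}$. Besides the theorem on formal functions, we need four
general results of Grothendieck.
\begin{enumerate}
\item[(G1)] If $W$ is proper over $k[[x]]$, then every compatible sequence of closed subschemes of the
$W\otimes k[[x]]/\fn^n$ is induced by a closed subscheme of $W$ \cite[III, 5.1.8]{EGA}.
\item[(G2)] Flat families of closed subschemes of a projective $\Z$-scheme with given Hilbert polynomial are
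parametrized by a projective $\Z$-scheme \cite{FGA}.
\item[(G3)] For schemes of finite presentation over an affine base, each of the following conditions on geometric
fibres defines a constructible subset of the base: being empty, smooth, or connected; consisting of a given number of
reduced points; equality of two finitely presented closed subschemes \cite[IV, 1.8.4 and \S9]{EGA}.
\item[(G4)] If finitely presented $\Lambda$-schemes, or pairs of them, become isomorphic over a $\Lambda$-algebra $K$,
then they do so over a finitely presented $\Lambda$-algebra mapping to $K$ \cite[IV, 8.8.2]{EGA}.
\end{enumerate}
First we characterize desingularizations by conditions to which (G3) applies.

\begin{defin}
A \emph{tower} over $k$ consists of closed subschemes $Y_n\subset B_{n,k}$ for $n\ge1$, with Hilbert polynomials $h_n$,
and closed subschemes $F_1,\dots,F_r\subset B_{1,k}$, with Hilbert polynomials $em+1-g_i$, such that:
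\begin{enumerate}
\item[(T1)] $Y_{n+1}\cap B_{n,k}=Y_n$ and $F_i\cap Y_1=F_i$ for all $n$ and $i$.
\item[(T2)] The $F_i$ are smooth and connected, $F_i\cap F_j$ consists of $m_{ij}$ reduced points for $i\ne j$, and no
three of the $F_i$ meet.
\item[(T3)] The tangent spaces of $Y_2$ at closed points have dimension at most two.
\item[(T4)] The ideal of $Y_1$ in $Y_2$ is $\prod J_i^{a_i}$, where $J_i$ is the ideal of $F_i$.
\end{enumerate}
\end{defin}

By Proposition \ref{embed}, every $\Gamma$-singularity gives a tower, with $Y_n=X_n$ and $F_i=E_i$. There are no others:

\begin{lem}\label{realize}
For every tower there is a $\Gamma$-singularity over $k$ such that $Y_n$ is the cycle $nA$ on its minimal good
desingularization, for all $n$.
\end{lem}

\begin{proof}
By (T1) and (G1) there is a closed subscheme $Y\subset\widehat B_k$ with $Y\cap B_{n,k}=Y_n$. Let $I=\fn\OO_Y$. The
natural surjection $\OO_{Y_1}(j)\to I^j/I^{j+1}$ is bijective, as both sides have Hilbert polynomial $h(m+j)$. So a
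local generator $t$ of $I$ maps each $I^j/I^{j+1}$ injectively to the next one. By Krull's intersection theorem, $t$ is
not a zero divisor at any closed point $y$ of $Y$.

By (T4), $Y_1$ is supported on the connected curve $\bigcup F_i$. Hence $\dim\OO_{Y,y}=2$. Since
$I^2\subset\fm_y^2$, condition (T3) shows that $\OO_{Y,y}$ is regular. Thus $Y$ is regular and connected, and so integral.

By (T4) and Nakayama's lemma, $Y_1=\sum a_iF_i$ as a divisor on $Y$. The Hilbert polynomial of $F_i$ shows that it has
genus $g_i$ and that $I\cong\OO_Y(1)$ has degree $e$ on it. Therefore
\[
a_iF_i^2+\sum_{j\ne i}a_jm_{ij}=-e=\sum_j a_jm_{ij},
\]
which gives $F_i^2=m_{ii}$. So the $F_i$ form a normal crossings configuration with graph $\Gamma$.

The ring $R=H^0(Y,\OO_Y)$ is a normal domain, finite over $k[[x]]$, hence complete and local with residue field $k$.
Away from the origin, $\widehat B_k\to\Spec k[[x]]$ is an isomorphism, so $Y\to\Spec k[[x]]$ is a closed embedding there.
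It follows that the proper morphism $Y\to\Spec R$ is an isomorphism away from the closed point, and $\dim R=2$ by the
dimension formula. So $Y$ is a good desingularization of $\Spec R$. It is minimal because its graph is $\Gamma$.
\end{proof}

Next we provide the base over which the limit is taken.

\begin{lem}\label{product}
Let $P$ be an infinite set of primes. For $p\in P$ let $\ell_p$ be a countable field of characteristic $p$, and put
$\Lambda=\prod_{p\in P}\ell_p$.
\begin{enumerate}
\item If $H$ is of finite type over $\Z$, then $H(\Lambda)\to\prod H(\ell_p)$ is surjective.
\item Every non-empty constructible subset of $\Spec\Lambda$ contains one of the points $\Spec\ell_p$.
\item There is a ring homomorphism $\Lambda\to\C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear for affine $H$. In general, cover $H$ by finitely many affine open sets and partition $P$ accordingly.

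(2) The subsets $\Spec\prod_{p\in Q}\ell_p$ with $Q\subset P$ form a Boolean algebra. It contains all principal open
sets, because every element of $\Lambda$ is a unit times an idempotent. Hence it contains all constructible sets.

(3) As $P$ is infinite, $\Lambda\otimes\mathbb{Q}\ne0$. Any residue field of this ring has characteristic zero and
cardinality at most that of $\C$, so it embeds in $\C$.
\end{proof}

We can now prove Sch\"uller's theorem.

\begin{thm}\label{main}
Let $\Gamma$ be the dual graph of a taut normal surface singularity over $\C$. Outside a finite set of primes $p$,
depending only on $\Gamma$, every normal surface singularity with dual graph $\Gamma$ over an algebraically closed field
of characteristic $p$ is taut.
\end{thm}

\begin{proof}
Suppose not. Then for each $p$ in an infinite set $P$ there are non-isomorphic $\Gamma$-singularities $S_p,S_p'$ over an
algebraically closed field $k_p$ of characteristic $p$. Their two towers involve only countably many equations, so they
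are defined over a countable algebraically closed subfield $\ell_p\subset k_p$. Put $\Lambda=\prod\ell_p$.

Apply Lemma \ref{product}(1) to the Hilbert schemes of (G2). This gives flat, finitely presented closed subschemes
$\mathcal Y_n,\mathcal Y_n'\subset B_{n,\Lambda}$ and $\mathcal F_i,\mathcal F_i'\subset B_{1,\Lambda}$ with the
prescribed Hilbert polynomials, whose fibres over each $\Spec\ell_p$ are the two towers.

By (G3), each single condition in (T1)--(T4) holds on a constructible subset of $\Spec\Lambda$. For (T3), note that it
asks for the closed subscheme where $\Omega_{\mathcal Y_2/\Lambda}$ has rank at least three, defined by a Fitting ideal,
to have empty fibre. The complement of each of these subsets contains no point $\Spec\ell_p$, so it is empty by Lemma
\ref{product}(2). Hence base change along a homomorphism $\Lambda\to\C$ yields two towers over $\C$.

By Lemma \ref{realize} these come from two complex $\Gamma$-singularities, which are isomorphic by hypothesis. By
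Proposition \ref{determ}, the pairs $(\mathcal Y_2,\mathcal Y_1)$ and $(\mathcal Y_2',\mathcal Y_1')$ become isomorphic
over $\C$. By (G4) they become isomorphic over a non-zero finitely presented $\Lambda$-algebra $\Lambda'$.

The image of $\Spec\Lambda'$ in $\Spec\Lambda$ is non-empty and constructible, so it contains some $\Spec\ell_p$. By the
Nullstellensatz there is then a $\Lambda$-homomorphism $\Lambda'\to\ell_p$. So the two pairs are isomorphic over
$\ell_p$, and hence over $k_p$. Proposition \ref{determ} now gives $S_p\cong S_p'$, a contradiction.
\end{proof}

\section{The converse and open questions}

It is conjectured in \cite{Sch} that the implication in Theorem \ref{main} is an equivalence. This follows by ordinary
reduction modulo $p$. Here, unlike above, we use Artin's theorem that a complete normal surface singularity is the
completion of an algebraic surface at a point \cite[Theorem 3.8]{ArtApp}.

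\begin{prop}
Suppose that there are two non-isomorphic $\Gamma$-singularities over $\C$. Then for all but finitely many $p$, no
$\Gamma$-singularity over an algebraically closed field of characteristic $p$ is taut.
\end{prop}

\begin{proof}
Realize the two singularities at points of normal affine surfaces. The surfaces, the points, the desingularizations and
the exceptional curves are defined over a finitely generated subring $\Lambda\subset\C$. After inverting an element of
$\Lambda$, the following holds. Every geometric fibre gives two $\Gamma$-singularities on completion. The cycles $A$ and
$2A$ form flat projective families $(\mathcal X_2,\mathcal X_1)$ and $(\mathcal X_2',\mathcal X_1')$, polarized by $L$
and $L'$.

The isomorphisms between these pairs are parametrized, through their graphs, by a locally closed subscheme $H$ of the
Hilbert scheme of $\mathcal X_2\times_\Lambda\mathcal X_2'$ \cite{FGA}. On a graph, $L\boxtimes L'$ has degree $2e$ on
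every component, so by \eqref{filt} the Hilbert polynomial is $h_2(2m)$. Hence $H$ is of finite type over $\Lambda$.
Its generic fibre is empty by Proposition \ref{determ}, so $H$ becomes empty after inverting one more element.

For all but finitely many $p$ there is a homomorphism $\Lambda\to\overline{\mathbb F}_p$, and hence one to any
algebraically closed field of characteristic $p$. By Proposition \ref{determ}, the two resulting $\Gamma$-singularities
are not isomorphic. No singularity can be isomorphic to both.
\end{proof}

Our arguments say nothing about an individual prime. In particular they do not decide the conjectures in
\cite[\S4]{Sch} that relate the isomorphism classes in a fixed characteristic to $h^1(P,\Theta_P)$. It would also be
interesting to have a bound for the excluded primes that is a simple function of $\Gamma$.

\begin{thebibliography}{99}

\bibitem{ArtApp} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES
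\textbf{36} (1969), 23--58.

\bibitem{ArtRDP} M. Artin, \emph{Coverings of the rational double points in characteristic $p$}, in: Complex analysis
and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 11--22.

\bibitem{Gra} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146}
(1962), 331--368.

\bibitem{FGA} A. Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie
alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, Exp. 221 (1961).

\bibitem{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, IV}, Publ. Math.
IH\'ES \textbf{11} (1961), \textbf{20} (1964), \textbf{28} (1966).

\bibitem{LauBook} H. Laufer, \emph{Normal two-dimensional singularities}, Ann. of Math. Studies 71, Princeton, 1971.

\bibitem{LauDef} H. Laufer, \emph{Deformations of resolutions of two-dimensional singularities}, Rice Univ. Studies
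\textbf{59} (1973), 53--96.

\bibitem{LauTaut} H. Laufer, \emph{Taut two-dimensional singularities}, Math. Ann. \textbf{205} (1973), 131--164.

\bibitem{LN} Y. Lee and N. Nakayama, \emph{Simply connected surfaces of general type in positive characteristic via
deformation theory}, arXiv:1103.5185.

\bibitem{Lip69} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique
factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem{Lip78} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978),
151--207.

\bibitem{PS} H. Park and D. Shin, \emph{The classification of taut surface singularities via representations from
logarithmic vector fields}, arXiv:2610.25654.

\bibitem{Scho} H. Schoutens, \emph{Classifying singularities up to analytic extensions of scalars}, arXiv:math/0508236.

\bibitem{Sch} F. Sch\"uller, \emph{On taut singularities in arbitrary characteristics}, arXiv:1303.6128.

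\bibitem{Tan} Y. Tanaka, \emph{On tautness of two-dimensional $F$-regular and $F$-pure rational singularities},
arXiv:1502.07236.

\bibitem{Wahl} J. Wahl, \emph{The number of equisingular moduli of a rational surface singularity}, arXiv:1603.07935.

\end{thebibliography}

\end{document}
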